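\documentclass{amsart}
\usepackage{amssymb,amsmath,array}

\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lm}{\mathfrak m}
\newcommand{\SU}[1]{\mathsf{SU}(#1)}
\newcommand{\U}[1]{\mathsf{U}(#1)}
\newcommand{\SP}[1]{\mathsf{Sp}(#1)}
\newcommand{\SO}[1]{\mathsf{SO}(#1)}
\newcommand{\OG}[1]{\mathsf{O}(#1)}
\newcommand{\Spin}[1]{\mathsf{Spin}(#1)}
\newcommand{\G}{\mathsf G_2}
\newcommand{\F}{\mathsf F_4}
\newcommand{\E}[1]{\mathsf E_{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Flats and highly curved orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
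We give a short proof of Gorodski's classification of the quotients of
unit spheres whose sectional curvatures have infimum larger than~$1$.
It rests on a linear-algebraic form of the curvature condition and on a
dimension bound in terms of the Coxeter number.
\end{abstract}

\maketitle

\section{Introduction}

Consider a representation $\rho:G\to\OG V$ of a compact Lie group and the
quotient $X=S(V)/G$ of the unit sphere, with $\dim X\geq2$. By O'Neill's
formula, the infimum $\kappa_X$ of the sectional curvatures of the regular
part of $X$ is at least~$1$. Gorodski and Lytchak showed that it is at
most~$4$~\cite{GL3}. Gorodski~\cite{G} calls $X$, and also $\rho$,
\emph{highly curved} when $\kappa_X>1$, and he determined when this happens.
Our purpose is to give a simpler proof of his result.

We write $\rho_0$ for the restriction of $\rho$ to the identity
component~$G^0$, and we do not distinguish representations with the same
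image. Representations with isometric orbit spaces are called
\emph{quotient-equivalent}.

\begin{thm}[Gorodski]\label{main}
Suppose $\dim X\geq2$. Then $X$ is highly curved precisely when either
\begin{itemize}
\item[(i)] $\rho_0$ is the irreducible representation of $\U2$ on $\C^4$,
\end{itemize}
or $\rho_0$ is quotient-equivalent to a non-polar sum of two
representations of cohomogeneity one, a finite extension of such a sum
being allowed if $\dim X=2$. Under the second alternative, one of the
following holds:
\begin{itemize}
\item[(ii)] $X$ is a good Riemannian orbifold with constant curvature $4$;
\item[(iii)] $S(V)/G^0$ is a complex weighted projective line, or the
quotient of one by~$\Z_2$;
\item[(iv)] $\rho_0$ is $(\SU2,\C^2\oplus\R^3)$;
\item[(v)] $\rho_0$ is $(\SP m\times\U1,\C^{2m}\oplus\C^{2m})$, with $\SP m$
acting diagonally and $\U1$ acting on the summands with distinct weights
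$r$, $s\geq0$.
\end{itemize}
\end{thm}

The wording makes explicit two points that are implicit in the proof
in~\cite{G}. Case~(iii) concerns the identity component. Finite extensions
are needed because some non-polar representations of cohomogeneity three
are irreducible (see subsections~\ref{known} and~\ref{end}).

The argument in~\cite{G} is an induction over strata. It uses the index
estimates of~\cite{GL3}, the classification of irreducible representations
of cohomogeneity four and five~\cite{GL1}, and a separate study of tensor
products over $\R$, $\C$ and~$\Q$. Case~(i) is settled there by a long
computation of a curvature operator, using Thorpe's method.

We need none of this. We show that $\kappa_X=1$ exactly when some
three-dimensional subspace of $V$ is orthogonal to all the orbits it meets
(Proposition~\ref{criterion}). Case~(i) then follows in a few lines from
the Jacobi identity of $\G$. In the other direction, weight vectors span
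such a subspace as soon as an irreducible $V$ has dimension larger than
$6h-2$, where $h$ is the Coxeter number (Proposition~\ref{bound}). Very few
representations are that small. The results we quote are collected in
subsections~\ref{known} and~\ref{smallreps}.

Some of these ideas have forerunners. At regular points,
Proposition~\ref{criterion} is just O'Neill's formula, as in~\cite{GL3}.
In~\cite[\S3.4]{G} one example is handled by means of weight vectors and a
limit at a singular point, and the relation of case~(i) to $\G/\SO4$ is
also used in~\cite{G}. Sets of weights no two of which differ by a root are
a known device in quantum error detection~\cite{Bu,KT}. We obtain them from
the principal grading of Dynkin and Kostant~\cite{Ko}. For reducible
representations we start, as does~\cite{GL2}, from the list of transitive
actions on spheres.

\section{Preliminaries}

Throughout, $\Lg$ is the Lie algebra of $G$ and $c=\dim X+1$ is the
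cohomogeneity of~$\rho$.

\subsection{Flats}
Call a real subspace $W\subset V$ a \emph{flat} if
$\langle\xi u,v\rangle=0$ for all $\xi\in\Lg$ and $u$, $v\in W$, and a
\emph{$3$-flat} if moreover $\dim W=3$. By skew-symmetry, it is enough to
check the condition on pairs of distinct vectors of a basis. The
representation is \emph{polar} if some flat meets every orbit. Such a flat
has dimension~$c$. Isotropy representations of symmetric spaces are polar,
and so are representations of cohomogeneity one.

\begin{prop}\label{criterion}
Suppose $c\geq3$. Then $\kappa_X=1$ if and only if $V$ contains a $3$-flat.
\end{prop}

\begin{proof}
Let $p\in S(V)$ be a principal point, and let $u$, $v$ be orthonormal and
orthogonal to $\R p+\Lg p$. By O'Neill's formula, they project to a plane
of curvature $1+3|A|^2$, where $A=A_uv\in\Lg p$ is determined by
\begin{equation}\label{oneill}
\langle A,\xi p\rangle=-\langle\xi u,v\rangle\qquad(\xi\in\Lg).
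\end{equation}
If $\kappa_X=1$, there is a convergent sequence of such triples $(p,u,v)$
along which $A\to0$. Its limit spans a $3$-flat.

Conversely, let $W$ be a $3$-flat; it need not contain principal points.
Choose a unit vector $p\in W$ with $\dim\Lg p$ maximal, and extend it to an
orthonormal basis $p$, $u$, $v$ of~$W$. Write $\Lg=\Lg_p\oplus\Lm$. The
normal space $N=(\Lg p)^\perp$ is $G_p$-invariant and contains~$W$. For
$z\in N$ put $p_t=p+tz$. Since $\Lm p\perp\Lg_pz$, for small $t\neq0$ we have
\[ \Lg p_t=\Lm p_t\oplus\Lg_pz,\qquad \dim\Lm p_t=\dim\Lg p. \]
Taking $z\in W$, we see from the choice of $p$ that $\Lg_pW=0$.

Now take $z$ principal for the action of $G_p$ on $N$. By the slice
theorem, $p_t$ is principal for small $t>0$. The space
$\R p_t\oplus\Lm p_t\oplus\Lg_pz$ depends smoothly on $t$ near~$0$, and at
$t=0$ it is orthogonal to $u$ and~$v$. So there are orthonormal vectors
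$u_t=u+O(t)$ and $v_t=v+O(t)$ orthogonal to it. Let $A_t=A_{u_t}v_t$,
computed at $p_t/|p_t|$. Using~\eqref{oneill} and $\Lg_pW=0$, we get
\begin{align*}
\langle A_t,\xi p_t\rangle&=-|p_t|\,\langle\xi u_t,v_t\rangle=O(t)
&&(\xi\in\Lm),\\
t\,\langle A_t,\xi z\rangle&=-|p_t|\,\langle\xi(u_t-u),v_t-v\rangle=O(t^2)
&&(\xi\in\Lg_p).
\end{align*}
Thus $A_t$ has inner products $O(t)$ with a basis of $\Lg p_t$ that
converges to a basis of $\Lm p\oplus\Lg_pz$. Hence $A_t\to0$ and
$\kappa_X=1$.
\end{proof}

In particular, being highly curved depends only on $\rho_0$.

\begin{cor}\label{three}
Polar representations with $c\geq3$ are not highly curved. Non-polar
representations with $c=3$ are highly curved.
\end{cor}

\begin{proof}
The first claim is clear. Let $c=3$, let $W$ be a $3$-flat, and take $p$
and $N$ as above. The group $G_p^0$ acts on $N$ with cohomogeneity~$3$ and
fixes $W$ pointwise, so $N=W$. A normal space to an orbit meets every
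orbit, so $\rho$ is polar.
\end{proof}

\subsection{Sums and tensor products}
Parts (a) and (b) below correspond to the enlargement arguments
of~\cite{GL3,G}.

\begin{lem}\label{sums}
\begin{enumerate}
\item[(a)] An outer tensor product $V_1\otimes_\R V_2$ with $\dim V_1$,
$\dim V_2\geq3$ contains a $3$-flat.
\item[(b)] A sum $V_1\oplus V_2$ of non-zero representations contains a
$3$-flat unless both summands have cohomogeneity one.
\item[(c)] If both have cohomogeneity one, a $3$-flat meets each summand
only in~$0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take the span of $e_i\otimes f_i$, $i=1,2,3$, where $(e_i)$ and
$(f_i)$ are orthonormal. For (b), if $V_2$ has cohomogeneity at least two,
take the span of non-zero vectors $x\in V_1$ and $y$, $y'\in V_2$ with
$y'\perp\R y+\Lg y$. For (c), let a flat $W$ contain $0\neq x\in V_1$.
Since $\Lg x=V_1\cap x^\perp$, we have $W=\R x\oplus(W\cap V_2)$. For the
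same reason $\dim(W\cap V_2)\leq1$.
\end{proof}

\subsection{Known orbit spaces}\label{known}
We use the following facts.

\smallskip
(A) \emph{Transitive actions on spheres} \cite[7.13]{Be}. A compact
connected linear group of cohomogeneity one, in dimension at least three,
has a simple normal subgroup of cohomogeneity one. That subgroup is
$\SO k$ ($k\neq4$), $\SU m$ ($m\geq3$) or $\SP m$ ($m\geq1$) in its vector
representation, or $(\G,\R^7)$, $(\Spin7,\R^8)$ or $(\Spin9,\R^{16})$. The
only simple normal subgroup that can fail to have cohomogeneity one is the
factor $\SP1$ of $\SP m\SP1$, $m\geq2$.

\smallskip
(B) \emph{Doubles} \cite{R}, \cite[Table~1 and \S3]{GL2}. Let $(K,\mathbb F)$
be $(\SU m,\C)$ with $m\geq3$, or $(\SP m,\Q)$ with $m\geq2$. The map
\[ (x,y)\mapsto(|x|^2-|y|^2,\,2x^*y) \]
identifies $S(\mathbb F^m\oplus\mathbb F^m)/K$ with the unit disk of
$\R\oplus\mathbb F$. The quotient metric is that of the hemisphere over this
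disk, scaled to curvature~$4$. For $K=\SP1$ the same formula is the Hopf map
onto the boundary sphere, again of curvature~$4$. For
$(\Spin9,\R^{16}\oplus\R^{16})$, the space $X$ is the quotient of a
$3$-sphere of curvature~$4$ by two commuting reflections.

\smallskip
(C) \emph{Cohomogeneity at most three} \cite{S}, \cite[\S3.3]{GL2}. A
non-polar representation of a connected group with $c=3$ is
quotient-equivalent to a finite extension of a circle action on
$\C\oplus\C$ with non-zero weights, and its orbit space is as in~(ii)
or~(iii). We also use the following values of~$c$, where the circles in
brackets are optional.
\[ \begin{array}{c|l}
c=2 & (\U1\SO k,\C^k),\quad(\U1\G,\C^7),\quad(\U1\Spin7,\C^8),\\
 & ([\U1]\SU5,\Lambda^2\C^5),\quad([\U1]\Spin{10},\C^{16}),\\
 & ([\U1]\SU2\SU k,\C^2\otimes\C^k)\ (k\geq3)\\ \hline
c=3 & (\U1\Spin9,\C^{16}),\quad(\U2\SP k,\C^2\otimes\C^{2k})\ (k\geq2),\\
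 & (\SU2\SP k,\Sym^3\C^2\otimes_\Q\Q^k)\ (k\geq2)
\end{array} \]

\subsection{Small representations of simple groups}\label{smallreps}
Let $K$ be a compact simply connected simple group of rank~$r$ and Coxeter
number~$h$. Its highest root has height $h-1$, and $\dim K=r(h+1)$. We list
representations up to automorphisms of~$K$.

\begin{lem}\label{small}
Let $U$ be a non-trivial irreducible complex representation of $K$, of
dimension~$d$. Then $d\geq h$, with equality only for the vector
representations of $\SU k$ and $\SP k$. Moreover:
\begin{enumerate}
\item[(a)] If $d\leq2h$, then $U$ is the vector representation of $\SU k$,
$\SP k$ or $\SO k$, a (half-)spin representation of $\Spin7$, $\Spin9$ or
$\Spin{10}$, or one of $(\G,\C^7)$, $(\SU5,\Lambda^2\C^5)$,
$(\SU3,\Sym^2\C^3)$, $(\SU2,\Sym^3\C^2)$.
\item[(b)] If $U$ has quaternionic type and $d<3h$, then $U$ is
$(\SP k,\C^{2k})$, $(\SU2,\Sym^3\C^2)$ or $(\SP3,\Lambda^3_0\C^6)$.
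\item[(c)] If $U$ has real type and $d\leq6h-2$, then its real form is
polar or is one of $(\SO3,\R^7)$, $(\SO3,\R^9)$, $(\G,\Sym^2_0\R^7)$.
\end{enumerate}
\end{lem}

\begin{proof}
The representations with $d<\dim K$ form the following classical
list~\cite{AVE}.
{\small
\[ \begin{array}{l|l|l|l|l}
K & h & U & d & \text{type}\\ \hline
\SU k,\ k\geq3 & k & \C^k,\ \Sym^2\C^k & k,\ k(k+1)/2 & \C\\
\SU k,\ k\geq5 & k & \Lambda^2\C^k & k(k-1)/2 & \C\\
\SU k,\ k=6,7,8 & k & \Lambda^3\C^k & 20,35,56 & \Q,\C,\C\\
\SP k,\ k\geq1 & 2k & \C^{2k} & 2k & \Q\\
\SP k,\ k\geq3 & 2k & \Lambda^2_0\C^{2k} & 2k^2-k-1 & \R\\
\SP3 & 6 & \Lambda^3_0\C^6 & 14 & \Q\\
\Spin k,\ k\geq5 & 2\lfloor(k-1)/2\rfloor & \C^k & k & \R\\
\Spin k,\ k=7,9,10 & 6,8,8 & \text{(half-)spin} & 8,16,16 & \R,\R,\C\\
\Spin k,\ 11\leq k\leq14 & 10,10,12,12 & \text{(half-)spin} & 32,32,64,64
 & \Q,\Q,\Q,\C\\
\G,\F,\E6,\E7 & 6,12,12,18 & \text{smallest} & 7,26,27,56 & \R,\R,\C,\Q
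\end{array} \]}%
For these, all claims can be read off. The entries of real type either have
cohomogeneity one or are the isotropy representations of $\SU{2k}/\SP k$
and $\E6/\F$.

Now let $d\geq r(h+1)$. In (a) this forces $r=1$ and $d=3$ or~$4$. In (b) it
forces $r\leq2$, so $K$ is $\SU2$ or $\SP2$. Their next quaternionic
representations have $d=4$ and $d=16$, and only the first qualifies. In (c)
it forces $r\leq5$. For these sixteen groups, the representations of real
type that follow the adjoint one have these dimensions~\cite{MP}.
{\small
\[ \begin{array}{c|cccccccc}
K & \mathsf A_1 & \mathsf A_2 & \mathsf A_3 & \mathsf A_4 & \mathsf A_5
 & \mathsf B_2 & \mathsf B_3 & \mathsf B_4\\
6h-2 & 10 & 16 & 22 & 28 & 34 & 22 & 34 & 46\\
d & 5,7,9,11 & 27 & 20,50 & 75 & 175 & 14,30 & 27,35 & 44,84\\ \hline
K & \mathsf B_5 & \mathsf C_3 & \mathsf C_4 & \mathsf C_5 & \mathsf D_4
 & \mathsf D_5 & \G & \F\\
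6h-2 & 58 & 34 & 46 & 58 & 34 & 46 & 34 & 70\\
d & 65 & 70 & 42,308 & 165 & 35 & 54 & 27,64 & 273
\end{array} \]}%
Apart from the three exceptions, we obtain only adjoint representations and
the isotropy representations of $\SU k/\SO k$ ($k=3,5,6,7,9$) and
$\E6/\SP4$.
\end{proof}

\section{Four examples}

The first two representations below have no $3$-flat, so they are highly
curved. The other two have one.

\subsection{The representation $(\U2,\C^4)$}\label{u2}
The symmetric space $\G/\SO4$ gives a decomposition
\[ \Lg_2=\mathfrak{su}(2)\oplus\mathfrak{sp}(1)\oplus V,\qquad
[V,V]\subset\mathfrak{su}(2)\oplus\mathfrak{sp}(1), \]
orthogonal for an invariant inner product. Here $V=\Sym^3\C^2=\Q^2$ as an
$\mathfrak{su}(2)$-module, and
$\mathfrak{sp}(1)=\R\mathbf i+\R\mathbf j+\R\mathbf k$ acts by quaternionic
scalars. Our Lie algebra is $\Lg=\mathfrak{su}(2)\oplus\R\mathbf i$. Since
$\langle[\xi,x],y\rangle=\langle\xi,[x,y]\rangle$, orthogonal vectors
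$x$, $y\in V$ with $[x,y]=0$ satisfy $x\Q\perp y\Q$.

Suppose $W$ is a $3$-flat. By the same identity, the bracket maps
$\Lambda^2W$ into the plane $\R\mathbf j+\R\mathbf k$, so it has a kernel.
Every element of $\Lambda^2W$ is decomposable. Hence $W$ has an orthonormal
basis $x$, $y$, $z$ with $[x,y]=0$, and the Jacobi identity reads
\[ [[y,z],x]+[[z,x],y]=0. \]
The two terms lie in the orthogonal spaces $x\Q$ and $y\Q$, so both vanish.
Non-zero scalars act invertibly, so $[y,z]=[z,x]=0$. Then $x\Q$, $y\Q$ and
$z\Q$ are mutually orthogonal in~$\Q^2$, which is absurd.

\subsection{The representation $(\SU2,\C^2\oplus\R^3)$}\label{c2r3}
Here $\xi\in\Ima\Q$ acts on $\Q\oplus\Ima\Q$ by $\xi(x,y)=(\xi x,[\xi,y])$.
Suppose $W$ is a $3$-flat. By Lemma~\ref{sums}(c) it projects onto a
hyperplane of~$\Q$. Moving $W$ by the group, we may take this hyperplane to
be $\Ima\Q=\R^3$. Thus $W=\{(x,Lx):x\in\R^3\}$ for a real $3\times3$
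matrix~$L$, and flatness says that
\[ x\times x'+2\,Lx\times Lx'=0\qquad(x,x'\in\R^3). \]
So the cofactor matrix of $L$ is $-\frac12I$. This is impossible, because
its determinant is $(\det L)^2\geq0$.

\subsection{The representations $(\SU2,\Q^2)$ and $(\SO3,\R^7)$}\label{rank1}
Let $U$ be $\Sym^3\C^2=V$ in the first case and $\Sym^6\C^2=V\otimes\C$ in
the second, with Hermitian product $(\,,\,)$. Take the usual orthonormal
weight basis $(e_j)$, with $He_j=je_j$, $Ee_j=b_je_{j+1}$ and $b_j$ real.
Then $\Lg$ is spanned by $iH$, $E-E^*$ and $i(E+E^*)$. Put $a=\frac12$ in the
first case and $a=2$ in the second, and let
\[ u=\sqrt{a+1}\,e_a+\sqrt a\,e_{a+1},\qquad
v=i\bigl(\sqrt{a+1}\,e_a-\sqrt a\,e_{a+1}\bigr). \]
The number $((E-E^*)u,v)$ is imaginary, while
\[ (iHu,v)=a(a+1)-(a+1)a=0 \]
and
\[ (i(E+E^*)u,v)=b_a\sqrt{a(a+1)}-b_a\sqrt{a(a+1)}=0. \]
Hence $\Rea(\xi u,v)=0$ for all $\xi\in\Lg$. Also, $\Lg$ changes weights by at
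most~$1$. So $e_{-3/2}$, $u$, $v$ span a $3$-flat in the first case. In the
second case a real vector of weight zero, $u+\bar u$ and $v+\bar v$ span one.

\section{Main result}

Until subsection~\ref{end}, $G$ is a closed connected subgroup of $\OG V$.

\subsection{Reducible case}

\begin{prop}\label{red}
Let $V=V_1\oplus V_2$ be a sum of two representations of cohomogeneity one,
with $c\geq4$. Then $X$ is highly curved, and \textup{(ii)}, \textup{(iv)} or
\textup{(v)} holds.
\end{prop}

\begin{proof}
Say $\dim V_1\geq\dim V_2$. Since $c\leq1+\dim V_2$, both dimensions are at
least~$3$. By (A), some simple normal subgroup $K$ of $G$ is transitive on
$S(V_1)$. It acts non-trivially on $V_2$, since otherwise $G$ would be
transitive on $S(V_1)\times S(V_2)$ and $c$ would be~$2$. It is even
transitive on $S(V_2)$, since otherwise (A) would give $K$ rank one and
$\dim V_2\geq8>\dim V_1$. Write $G=K\cdot C$ with $C$ connected and
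centralizing~$K$. By Schur's lemma, $C$ acts on each $V_i$ by real, complex
or quaternionic scalars.

Suppose $V_1$ and $V_2$ are inequivalent $K$-modules. By (A), and triality
when $k=8$, they are the vector representation and a (half-)spin
representation of $\Spin k$, where $k\in\{3,5,6,7,8,9\}$. The stabilizer
$\Spin{k-1}$ of a vector acts on the spinors with cohomogeneity $1$ for
$k=6,7,8$, and $2$ for $k=5,9$. In these cases $c\leq3$. Hence $k=3$ and
$V=\Q\oplus\Ima\Q$, on which $K$ has cohomogeneity~$4$. A non-trivial $C$
would not preserve the $K$-invariant map $(x,y)\mapsto\bar xyx$, and so would
lower the cohomogeneity. Thus $G=K$. This is case~(iv), which is highly
curved by subsection~\ref{c2r3}.

Suppose now that $V_1=V_2$ as $K$-modules. The groups $\SO k$, $\G$ and
$\Spin7$ are transitive on orthonormal pairs, so they give $c\leq3$. For
$\Spin9$, the group $C$ is trivial and (ii) holds by~(B).

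There remain $\SU m$ and $\SP m$. By (B), $S(V)/K$ is a sphere or hemisphere
of curvature~$4$. So $V$ contains no $3$-flat for $K$, and hence none
for~$G$. The group $C$ acts on $S(V)/K$ through a linear action on the
coordinate $x^*y\in\mathbb F$. If this action is polar, then $X$ is the
quotient of a totally geodesic sphere or hemisphere by the finite Weyl
group, and (ii) holds.

A closed connected subgroup of $\SO2$ or $\SO4$ is trivial, a circle, a
maximal torus, $\SO3$, or transitive on the sphere. The only non-polar ones
are the circles in $\SO4$ with two non-zero weights. So in the remaining case
$K=\SP m$, and $C$ is a circle in the group $\SP1\times\SP1$ of scalars.
After conjugation, $C$ has weights $r$, $s\geq0$ on the two summands. Its
weights on $\mathbb F=\Q$ are $r-s$ and $r+s$, up to sign. Hence $r\neq s$,
and (v) holds.
\end{proof}

\subsection{The dimension bound}
Let $V$ be irreducible and $G$ non-abelian, and let $h$ be the largest
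Coxeter number of a simple factor of~$G$. If $V$ has an invariant complex
structure, fix one and put $U=V$. Otherwise $V$ has real type, and we put
$U=V\otimes\C$. In both cases $U$ is an irreducible complex representation.

Fix a maximal torus $T$, and let $H$ be half the sum of the positive
coroots. The value of a root $\alpha$ on $H$ is its height, so
\begin{equation}\label{height}
1\leq|\alpha(H)|\leq h-1.
\end{equation}
Let $U_j$ be the $j$-eigenspace of $H$, and put $m_j=\dim_\C U_j$. The
eigenvalues are congruent modulo~$\Z$, and they are integers if $V$ has real
type \cite[VIII, \S7.5]{Bo}. Moreover, $2H$ is the semisimple element of a
principal $\mathfrak{sl}_2$-triple~\cite{Ko}. Hence $m_{-j}=m_j$, and
$m_j\geq m_{j+1}$ for $j\geq0$.

\begin{prop}\label{bound}
Suppose $V$ contains no $3$-flat. If $U=V$, then $\dim_\C U\leq2h$. If $V$ has
real type, then $\dim_\C U\leq6h-2$ and $\sum_{j\in h\Z}m_j\leq4$.
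\end{prop}

\begin{proof}
Let $J$ be a set of real numbers, any two at distance at least~$h$. In the
real case assume also $J=-J$. Put $V_J=V\cap\bigoplus_{j\in J}U_j$. We claim that
\begin{equation}\label{four}
\dim_\R V_J\leq4.
\end{equation}
Otherwise $V_J$ contains three mutually orthogonal non-zero $T$-invariant
subspaces, because real irreducible $T$-modules have dimension at most two.
One non-zero vector from each gives a $3$-flat for~$T$. By~\eqref{height},
root vectors map $\bigoplus_{j\in J}U_j$ into its orthogonal complement. So
this is also a $3$-flat for~$G$, and the claim follows.

If $U=V$, apply~\eqref{four} to each of the $h$ classes of eigenvalues
modulo~$h$. This gives $\dim_\C U\leq2h$.

In the real case $\dim_\R V_J=\sum_{j\in J}m_j$. Put
$s_j=m_j+m_{j+h}+m_{j+2h}+\cdots$. The choices $J=h\Z$ and
$J=\{\pm j,\pm(j+h),\dots\}$ give
\[ m_0+2s_h\leq4,\qquad s_j\leq2\quad\text{for }j\geq h/2. \]
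So the class of $0$ modulo $h$ contributes at most $4$ to $\dim U$. For
$0<j\leq h/2$, the class of $j$, and likewise that of $-j$, contributes
\[ m_j+s_{j+h}+s_{h-j}\leq m_0+s_h+2\leq6. \]
Altogether $\dim_\C U\leq4+6(h-1)$.
\end{proof}

\subsection{Irreducible case}

\begin{prop}\label{irr}
If $V$ is irreducible, $c\geq4$ and $V$ contains no $3$-flat, then
\textup{(i)} holds.
\end{prop}

\begin{proof}
The group $G$ is not abelian, and $\rho$ is not polar. The module $U$ is a
tensor product of non-trivial irreducible representations of the simple
factors of~$G$. By Lemma~\ref{small}, a factor with Coxeter number $h$
contributes a dimension of at least~$h$.

\emph{The case $U=V$.} Here $\dim U\leq2h$, and $G$ is its semisimple part
$G'$ or $\U1\cdot G'$. The circle is present if $G'$ preserves a real form
of~$U$, since $V$ is irreducible over~$\R$. If $G'$ is simple, $U$ is listed
in Lemma~\ref{small}(a). If not, then $U=\C^2\otimes\C^h$ and $G'$ is
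$\SU2\SU h$ or $\SU2\SP{h/2}$. All of these have $c=1$ or appear in the table
in~(C), except $\Sym^2\C^3$ and $\Sym^3\C^2$. In $\Sym^2\C^3$ the real diagonal
matrices form a $3$-flat. For $\Sym^3\C^2$, subsection~\ref{rank1} excludes
$G=\SU2$, which leaves case~(i).

\emph{Real type, $G$ simple.} By Proposition~\ref{bound}, $V$ is one of the
three exceptions in Lemma~\ref{small}(c). The diagonal matrices form a flat
of dimension~$6$ in $\Sym^2_0\R^7$. The representation $(\SO3,\R^9)$ has
$\sum_{j\in2\Z}m_j=5$, and $(\SO3,\R^7)$ is excluded by
subsection~\ref{rank1}.

\emph{Real type, $G$ not simple.} The group is semisimple, and the tensor
factors of $U$ have real or quaternionic type, an even number of them being
quaternionic. By Lemma~\ref{sums}(a), they cannot be grouped into two
non-trivial representations of real type. So there are exactly two factors,
both quaternionic. Let $d_1$, $d_2$ be their dimensions, the second factor
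having Coxeter number~$h$. Then $d_1$ is even, $d_2\geq h$ and $d_1d_2<6h$.

If $d_1=2$, then $d_2<3h$. By Lemma~\ref{small}(b), $\rho$ is the isotropy
representation of $\Q P^k$, $\G/\SO4$ or $\F/\SP3\SP1$, which is polar.
Otherwise $d_1=4$ and $d_2<3h/2$. By the same lemma,
$V=\Q^2\otimes_\Q\Q^k$ and $G$ is $\SP2\SP k$ or $\SU2\SP k$. These
representations are polar or, by~(C), have $c=3$.
\end{proof}

\subsection{Conclusion}\label{end}
We now prove Theorem~\ref{main}. Being highly curved depends only
on~$\rho_0$, and (ii) passes from $S(V)/G^0$ to its finite quotient~$X$. So we
may assume that $G$ is connected. Note that $\kappa_X$ depends only on the
metric space~$X$, since it can be computed on any open dense subset of the
regular part.

Let $X$ be highly curved. If $c=3$, then $\rho$ is non-polar. By (C), it
satisfies (ii) or (iii) and is quotient-equivalent to a finite extension of
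a circle action on $\C\oplus\C$. That sum is highly curved, hence non-polar.
If $c\geq4$ and $\rho$ is reducible, then $\rho$ is itself a non-polar sum of
two representations of cohomogeneity one, by Lemma~\ref{sums}(b). It
satisfies (ii), (iv) or (v) by Proposition~\ref{red}. If $c\geq4$ and $\rho$
is irreducible, Proposition~\ref{irr} gives~(i).

Conversely, case (i) is highly curved by subsection~\ref{u2}. A non-polar
sum of two representations of cohomogeneity one is highly curved by
Corollary~\ref{three} if $c=3$, and by Proposition~\ref{red} if $c\geq4$. The
property passes to finite extensions and to quotient-equivalent
representations.

It remains to see that the second alternative excludes (i), so that it
implies one of (ii)--(v). In case~(i) we have $\dim X>2$. Moreover, a
non-trivial irreducible representation is never quotient-equivalent to a
sum. Indeed, for unit vectors $x$, $y$ the function
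$g\mapsto\langle gx,y\rangle$ has mean zero and does not vanish identically,
so it takes a positive value. Thus all distances in $X$ are less
than~$\pi/2$, whereas two orthogonal summands give points at
distance~$\pi/2$. \qed

\begin{thebibliography}{AVE}

\bibitem[AVE]{AVE} E.~M. Andreev, \`E.~B. Vinberg and A.~G. \`Elashvili,
\emph{Orbits of greatest dimension in semi-simple linear Lie groups},
Funct. Anal. Appl. \textbf{1} (1967), 257--261.

\bibitem[Be]{Be} A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters
7--9}, Springer, 2005.

\bibitem[Bu]{Bu} C.~Bumgardner, \emph{Codes in $W^*$-metric spaces: theory
and examples}, arXiv:1205.4517.

\bibitem[G]{G} C.~Gorodski, \emph{Highly curved orbit spaces},
arXiv:1809.02865.

\bibitem[GL1]{GL1} C.~Gorodski and A.~Lytchak, \emph{On orbit spaces of
representations of compact Lie groups}, J. Reine Angew. Math. \textbf{691}
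(2014), 61--100.

\bibitem[GL2]{GL2} C.~Gorodski and A.~Lytchak, \emph{Isometric actions on
spheres with an orbifold quotient}, Math. Ann. \textbf{365} (2016),
1041--1067.

\bibitem[GL3]{GL3} C.~Gorodski and A.~Lytchak, \emph{The curvature of orbit
spaces}, Geom. Dedicata \textbf{190} (2017), 135--142.

\bibitem[Ko]{Ko} B.~Kostant, \emph{The principal three-dimensional subgroup
and the Betti numbers of a complex simple Lie group}, Amer. J. Math.
\textbf{81} (1959), 973--1032.

\bibitem[KT]{KT} E.~Kubischta and I.~Teixeira, \emph{Minimum-length
permutation-invariant qudit codes from edge-colorings of complete graphs},
arXiv:2605.22439.

\bibitem[MP]{MP} W.~G. McKay and J.~Patera, \emph{Tables of dimensions,
indices, and branching rules for representations of simple Lie algebras},
Marcel Dekker, 1981.

\bibitem[R]{R} M.~Radeschi, \emph{Clifford algebras and new singular
Riemannian foliations in spheres}, Geom. Funct. Anal. \textbf{24} (2014),
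1660--1682.

\bibitem[S]{S} E.~Straume, \emph{On the invariant theory and geometry of
compact linear groups of cohomogeneity $\leq3$}, Differential Geom. Appl.
\textbf{4} (1994), 1--23.

\end{thebibliography}

\end{document}
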